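# Nonlocally Correlated Random Mass in One Dimension: the Dyson Singularity to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional Dirac fermions with an exponentially correlated Gaussian mass of strength $g$ and correlation length $\lambda$. Ichinose and Kimura expanded the band-center density of states in powers of $g\lambda$. We determine it for every $g\lambda$ and to all orders in $1/\ln E$. The correlations enter only through one energy scale $E_0$. The integrated density of states has an error $O(E^\delta)$ for every $\delta<\min\{2,\sqrt{2/(g\lambda)}\}$, and this exponent is optimal for $g\lambda>1/2$. We also obtain the density itself, the localization length, the crossover to a small mean mass, and $E_0$ through order $(g\lambda)^3$. Correlations turn out to deplete the band center.

## 1. Introduction

In a disordered chain with chiral symmetry the localization length diverges at the band center. The density of states there has the singularity $1/(E|\ln E|^3)$ found by Dyson [1]. The low-energy theory is a Dirac fermion with a random mass. It has been solved exactly for white noise [2, 3] and for a telegraph mass [4], and Balents and Fisher treated white noise with a supersymmetric transfer Hamiltonian [5].

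Much less is known for a Gaussian mass with a finite correlation length. Ichinose and Kimura [6] coupled the transfer Hamiltonian to an oscillator and calculated terms of the density of states up to order $(g\lambda)^3$. Bartosch and Kopietz studied large $\lambda$ numerically [7].

The rigorous results closest to ours concern lattice models. Kotowski and Virág proved the leading term of the integrated density of states, also for dependent hoppings [8]. For independent disorder, De Moor, Sadel and Schulz-Baldes obtained error bounds on that term and on the leading term of the Lyapunov exponent [9]. An expansion to all orders is known for the random field Ising chain, whose Lyapunov exponent is $\kappa_1/(\ln(1/\omega)+\kappa_2)+O(\omega^\delta)$ with some $\delta>0$ [10, 11]. That result assumes independent disorder and corresponds to imaginary energy.

Here we treat correlated disorder at real energy. We prove that, for every $\lambda$,

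$$
\rho(E)=\frac{gL}{E\,(L^2+\pi^2/4)^2}+O(E^{\delta-1}),\qquad L=\ln\frac{E_0}{E},
$$

with an explicit range of $\delta$. The main step is an exact flow equation for the complex Lyapunov exponent, in which the correlations appear only in a small remainder. As far as we know, neither this equation nor the all-order formula has been obtained before for this model.

Section 2 introduces the Riccati variable and Sect. 3 its moments. The flow equation is derived in Sect. 4. In Sect. 5 we use the transfer Hamiltonian to continue it to real energy, and in Sect. 6 we solve it. The density of states is given in Sect. 7 and compared with Ref. [6] in Sect. 8. The Appendix contains the expansion of $E_0$.

## 2. Model and Riccati variable

The Hamiltonian is

$$
h=-i\sigma^z\partial_x+m(x)\sigma^y,\qquad m=m_0+\phi,\qquad 
\mathbb E\,\phi(x)\phi(y)=\frac{g}{2\lambda}e^{-|x-y|/\lambda},
\tag{2.1}
$$

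where $\phi$ is Gaussian with zero mean. We set $g=1$ until Sect. 7. With $\beta=\sqrt{2\lambda}$ we have $m=m_0+\xi/\beta$, where $\xi(x)$ is a stationary Ornstein–Uhlenbeck process of unit variance.

We write the energy as $i\omega$ with $\operatorname{Re}\omega>0$, and put

$$\alpha=\arg\omega,\qquad \ell=1+\big|\ln|\omega|\big|.$$

Positive constants $C,c_1$ may change from line to line. They may depend on $\lambda$, and they are uniform for bounded $m_0$.

The combinations $u=\psi_L-\psi_R$ and $v=\psi_L+\psi_R$ of the spinor components obey

$$
u'=mu+\omega v,\qquad v'=-mv+\omega u. \tag{2.2}
$$

Up to a factor, exactly one solution is square integrable at $-\infty$. Its ratio $\zeta=u/v$ is stationary, depends only on the mass to the left, and satisfies

$$
\zeta'=2m\zeta+\omega(1-\zeta^2). \tag{2.3}
$$

Below, $\zeta$ and $\xi$ denote values at $x=0$, and $\tilde\zeta$ is the value of $\zeta$ for the reflected mass $m(-x)$.

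We use the following standard facts [12]. The complex Lyapunov exponent $\Omega$ is analytic for $\operatorname{Re}\omega>0$, and

$$
\Omega=\omega\,\mathbb E\zeta-m_0=\omega\,\mathbb E\zeta^{-1}+m_0,\qquad 
\frac{d\Omega}{d\omega}=\mathbb E\,\frac{\zeta+\tilde\zeta}{1+\zeta\tilde\zeta}. \tag{2.4}
$$

The last expression is the averaged Green's function at coinciding points. The boundary value is

$$
\Omega(-iE+0)=\gamma(E)-i\pi N(E). \tag{2.5}
$$

Here $\gamma$ is the inverse typical localization length, $N$ is the number of states in $[0,E]$ per unit length, and $\rho=dN/dE$.

We shall need bounds on $\zeta$. Equation (2.2) gives

$$
(u\bar v)(0)=\int_{-\infty}^0\big(\omega|v|^2+\bar\omega|u|^2\big)\,dx .
$$

Let $X(x)=\int_0^x m$ and $X_*=\max_{[-1,0]}|X|$. By Gronwall's inequality, the norm of $(e^{-X}u,e^Xv)$ changes by at most a factor $e^{|\omega|}$ on $[-e^{-2X_*},0]$. The identity shows that $u\bar v$ lies in the sector $|\arg|\le|\alpha|$. Taking its real part and keeping only this interval, we obtain

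$$
|\arg\zeta|\le|\alpha|,\qquad 
\frac{\operatorname{Re}\zeta}{1+|\zeta|^2}\ge\frac{\operatorname{Re}\omega}{Y},\qquad 
|\zeta|^{\pm1}\le \frac{Y}{\operatorname{Re}\omega}, \tag{2.6}
$$

where $Y=e^{4X_*+2|\omega|}$. The increments of the Gaussian process $X$ have variance at most $|x-y|$. Hence all moments of $Y$ are finite, uniformly in $\lambda$ and in $|\omega|\le1$.

## 3. Moments and the oscillator

Functions of $\xi$ form the Hilbert space of an oscillator, with $\xi=a+a^\dagger$. The generator of $\xi(x)$ is $-A/\lambda$, where $A=a^\dagger a$. We use the bilinear pairing $(f_1,f_2)=\mathbb E\,f_1(\xi)f_2(\xi)$.

The Mellin transform of the Riccati variable was used for uncorrelated disorder by Comtet, Texier and Tourigny [13]. In the present case it is a vector:

$$
F(s)=\mathbb E[\zeta^s\,|\,\xi],\qquad G_\pm(s)=\omega F(s\pm1).
$$

By (2.6), $F$ is entire. For bounded $\operatorname{Re}s$ and $|\omega|\le 1$,

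$$
\|F(s)\|\le C(\operatorname{Re}\omega)^{-|\operatorname{Re}s|}\,e^{|\alpha\operatorname{Im}s|}. \tag{3.1}
$$

Apply Itô's formula to $\zeta^s$ times a polynomial in $\xi$. Stationarity and (2.3) give

$$
M(s)F(s)=s\,[G_+(s)-G_-(s)], \tag{3.2}
$$

$$
M(s)=-\frac A\lambda+2sm=2s(s+m_0)-\frac1\lambda(a^\dagger-\beta s)(a-\beta s).
$$

Polynomials are a core for $M(s)$, so (3.2) holds with $F(s)$ in the domain of $A$.

The operator $M(s)$ is a displaced oscillator and is symmetric for our pairing. Its eigenvalues and eigenvectors are

$$
\Lambda_j(s)=2s(s+m_0)-\frac j\lambda,\qquad \chi_j(s)=e^{\beta s(a^\dagger-a)}|j\rangle,\qquad (\chi_j,\chi_k)=\delta_{jk}.
$$

In particular, $\chi_0=e^{\beta s\xi-\beta^2s^2}$ and $\chi_1=(\xi-2\beta s)\chi_0$.

Since $M(s)$ has compact resolvent and the $\chi_j$ are complete, $R(s)=M(s)^{-1}$ is meromorphic. Its poles are the zeros of the $\Lambda_j$, all of which are real. Near such a zero,

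$$
R(s)=\frac{\chi_j(\chi_j,\cdot\,)}{\Lambda_j(s)}+\text{analytic}. \tag{3.3}
$$

For $j=0$ the poles are $0$ and $-m_0$. For $j\ge 1$ they tend to $\pm\sqrt j/\beta$ as $m_0\to0$.

To bound $R$ on vertical lines, we use the Feynman–Kac formula for $e^{xM(s)}$. Given $\xi(0)$ and $\xi(x)$, the integral $\int_0^xm$ is Gaussian with variance $x-2\lambda\tanh(x/2\lambda)\ge(x-2\lambda)_+$. Comparing with the self-adjoint operator $M(c)$, we find for real $c,t$

$$
\|e^{xM(c+it)}\|\le\exp\big[2c(c+m_0)x-2t^2(x-2\lambda)_+\big]. \tag{3.4}
$$

Integration over $x$ shows that $R(s)$ is bounded for $|\operatorname{Re}s|\le1$, $|\operatorname{Im}s|\ge2$ and $|m_0|\le1/2$.

## 4. The flow equation

Fix $0<c<\min\{1,1/\beta\}$. Take $|m_0|$ so small that the only poles of $R$ in $|\operatorname{Re}s|\le c$ are $0$ and $-m_0$, and that both lie well inside this strip. We write $\int_{(c)}$ for $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}ds$. Every integrand below decays exponentially, by (3.1), (3.4) and $|\alpha|<\pi/2$. This justifies the contour shifts.

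The process $\xi(x)$ is Markov and reversible. Given $\xi$, the variables $\zeta$ and $\tilde\zeta$ are therefore independent and have the same law. Also $|\arg\zeta\tilde\zeta|<\pi$, so we may insert the Mellin–Barnes formula

$$\frac1{1+z}=-\int_{(c-1)}\frac{\pi z^s}{\sin\pi s}$$

into (2.4). This gives

$$
\frac\omega2\frac{d\Omega}{d\omega}=-\int_{(c-1)}\frac{\pi}{\sin\pi s}\,W(s),\qquad W(s)=(G_+(s),F(s)). \tag{4.1}
$$

Now $W(s-1)=(G_-(s),F(s))$, and $F=sR(G_+-G_-)$ by (3.2). Because $R$ is symmetric, the cross terms cancel in the sum:

$$
W(s)+W(s-1)=s\,[B_+(s)-B_-(s)],\qquad B_\pm=(G_\pm,RG_\pm). \tag{4.2}
$$

We integrate (4.2) along $\operatorname{Re}s=c$ against the kernel

$$
k(s)=\frac{\pi(s+m_0)}{\sin\pi s},\qquad k(s)+k(s+1)=-\frac{\pi}{\sin\pi s}.
$$

On the left side, move the contour of the first term to $\operatorname{Re}s=c-1$, and substitute $s\to s+1$ in the second term. The pole at $s=0$ contributes $m_0W(0)=m_0(\Omega+m_0)$. By (4.1) the left side equals

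$$\frac\omega2\frac{d\Omega}{d\omega}+m_0(\Omega+m_0).$$

On the right side, move the contour of the $B_+$ term to $\operatorname{Re}s=-c$. By (3.3) the singular part of $skB_+$ is $\pi(\chi_0,G_+)^2/(2\sin\pi s)$. The only pole crossed is therefore $s=0$, with residue $(\Omega+m_0)^2/2$. Equating the two sides, we obtain the exact equation

$$
\omega\frac{d\Omega}{d\omega}=\Omega^2-m_0^2+r(\omega), \tag{4.3}
$$

$$
r=2\int_{(-c)}s\,k\,B_+-2\int_{(c)}s\,k\,B_-. \tag{4.4}
$$

As a check, white noise has $R=1/\Lambda_0$. The two integrals then combine into one residue, $r=-\omega^2$, and (4.3) is the Riccati equation of the known solution $\Omega=-\omega K'_{m_0}(\omega)/K_{m_0}(\omega)$ [2, 3].

Let $\eta=\pi/2-|\alpha|$. On the two contours, (3.1) gives $\|G_\pm\|\le C|\omega|^c\eta^{-1}e^{|\alpha t|}$, where $t=\operatorname{Im}s$. Moreover $|sk|\le C(1+t^2)e^{-\pi|t|}$. Hence

$$
|r(\omega)|\le C|\omega|^{2c}\eta^{-5},\qquad |\omega|\le1. \tag{4.5}
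$$

## 5. Transfer Hamiltonian and real energies

The bound (4.5) degenerates at real energy, where $\eta=0$. To remove this restriction we continue $\Omega$ across the real energy axis.

The variable $z=(\zeta-1)/(\zeta+1)$ satisfies $z'=m(1-z^2)-2\omega z$. Since $(u+v)'/(u+v)=\omega+mz$, we have $\Omega=\omega+\mathbb E[mz]$. Put $\psi_n=n^{-1/2}\,\mathbb E[z^n|\xi]$ for $n\ge1$. The argument leading to (3.2) gives

$$
H\psi=m\,e_1,\qquad H=\frac A\lambda-mD+2\omega K,\qquad \Omega=\omega+(m\,e_1,\psi). \tag{5.1}
$$

Here $e_1$ is the first basis sequence, and

$$
(Kw)_n=nw_n,\qquad (Dw)_n=\sqrt{n(n-1)}\,w_{n-1}-\sqrt{n(n+1)}\,w_{n+1}.
$$

Up to the sign of $m$, this is the ground-state equation of Ref. [6].

By (2.6), $1-|z|^2\ge2\operatorname{Re}\omega/Y$. Together with (5.1), this shows that $\|(1+A)\psi_n\|$ decays faster than any power of $n$. We call vectors with this property *regular*.

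Let $\|\psi\|_\pm=\|(1+A)^{\pm1/2}\psi\|$. We shall prove that every regular vector satisfies

$$
\|\psi\|_+\le C\ell^2\,\|H\psi\|_-,\qquad\text{uniformly for }\operatorname{Re}\omega>0. \tag{5.2}
$$

The separation into the oscillator vacuum and its complement follows the idea of hypocoercive estimates [14]. We first study the auxiliary operator

$$\Delta=\kappa^2-D^2,\qquad \kappa=|\omega|K,$$

on square-summable sequences. Note that $D$ is antisymmetric.

**Lower bound on $\Delta$.** With $y_n=\sqrt n\,w_n$ and $y_0=0$,

$$
q:=\langle w|\Delta w\rangle=\sum_n n|y_{n+1}-y_{n-1}|^2+|\omega|^2\sum_n n|y_n|^2,\qquad \|w\|^2=\sum_n\frac{|y_n|^2}{n}.
$$

Let $n_1=\lceil1/|\omega|\rceil$. The terms with $n\ge n_1$ contribute at most $q$ to $\|w\|^2$. In $[n_1,2n_1+1]$ each parity class contains an index with $|y_n|^2\le2q$. Summing differences from that index and using Cauchy–Schwarz gives $|y_n|^2\le C\ell q$ for all $n<n_1$. Thus

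$$
\|w\|^2\le C\ell^2q,\qquad\text{and hence}\qquad q\le C\ell^2\|\Delta w\|^2. \tag{5.3}
$$

**Second-order terms.** The operator $S=[K,D]$ is $D$ with its minus sign changed to plus. Direct calculation gives $\|Sw\|^2+\|Dw\|^2=4\|Kw\|^2$. Commuting $D$ through $\kappa^2$,

$$
-\langle\kappa^2w|D^2w\rangle=\|\kappa Dw\|^2-|\omega|\langle Sw|\kappa Dw\rangle-|\omega|\langle S\kappa w|Dw\rangle .
$$

The last two terms are bounded by $2\|\kappa w\|\|\kappa Dw\|$ and $2\|\kappa^2w\|\|Dw\|$. Expanding $\|\Delta w\|^2$, we obtain

$$
\tfrac12\|\kappa^2w\|^2+\|D^2w\|^2+\|\kappa Dw\|^2\le\|\Delta w\|^2+8q. \tag{5.4}
$$

Consequently $Dw$, $\kappa w$, $D^2w$, $\kappa^2w$, $\kappa Dw$ and $D\kappa w$ all have norm at most $C\ell\|\Delta w\|$.

Inequality (5.4) also holds with $D$ replaced by $\sqrt\tau D$, for $0\le\tau\le1$, and then $q\ge|\omega|^2\|w\|^2$. By the method of continuity in $\tau$, the operator $\Delta$ maps the domain of $K^2$ onto all square-summable sequences.

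**Proof of (5.2).** The real part of $\langle\psi|H\psi\rangle$ gives

$$
\|A^{1/2}\psi\|^2\le\lambda\|\psi\|_+\|H\psi\|_-. \tag{5.5}
$$

It remains to bound the component $\psi^0$ of $\psi$ along the oscillator vacuum. Solve $\Delta w=\psi^0$ and define

$$
\varphi=|0\rangle\otimes\varphi_0+|1\rangle\otimes\varphi_1,\qquad \varphi_0=\tfrac12e^{i\alpha}\kappa w,\qquad \varphi_1=-\beta(Dw+m_0\varphi_0).
$$

The vacuum component of $H^\dagger\varphi$ is

$$(m_0D+2\bar\omega K)\varphi_0+D\varphi_1/\beta=\Delta w=\psi^0.$$

The other components of $H^\dagger\varphi$ lie along $|1\rangle$ and $|2\rangle$. They, and $\varphi$ itself, are combinations of the six vectors listed after (5.4), so their norms are at most $C\ell\|\psi^0\|$. The identity $\langle H^\dagger\varphi|\psi\rangle=\langle\varphi|H\psi\rangle$ now gives

$$
\|\psi^0\|\le C\ell\,\big(\|H\psi\|_-+\|A^{1/2}\psi\|\big).
$$

Combining this with (5.5) proves (5.2). In particular, $H$ has on regular vectors a left inverse $T$, of norm at most $C\ell^2$ from the $-$ norm to the $+$ norm.

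**Analytic continuation.** We use analyticity under dilations. Rescaling $x$ in (2.2) gives, for real $\theta$,

$$
\Omega(e^\theta\omega)=e^\theta\,\Omega_\theta(\omega).
$$

Here $\Omega_\theta$ belongs to a mass with mean $m_\theta=e^{-\theta}m_0$, standard deviation $\sigma_\theta=e^{-\theta}/\beta$ and correlation length $e^\theta\lambda$.

Represent the oscillator on $L^2(dm)$, with the value of the mass as coordinate. The terms $mD$ and $2\omega K$ are then independent of $\theta$, while $A/\lambda$ becomes

$$
\frac{e^{-\theta}}{\lambda}\Big[-\sigma_\theta^2\partial_m^2+\frac{(m-m_\theta)^2}{4\sigma_\theta^2}-\frac12\Big].
$$

Thus $H$ changes to $H+V_\theta$. The perturbation $V_\theta$ is analytic in $\theta$ and has norm $O(|\theta|)$ from the $+$ norm to the $-$ norm. The source $f_\theta$, which is $m\,e_1$ times the Gaussian ground state, is also analytic.

For small real $\theta$ the solution $\psi_\theta$ is regular, so $\psi_\theta=Tf_\theta-TV_\theta\psi_\theta$. Therefore

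$$
\Omega(e^\theta\omega)=e^\theta\big[\omega+\big(f_\theta,(1+TV_\theta)^{-1}Tf_\theta\big)\big]. \tag{5.6}
$$

The right side is analytic for complex $|\theta|<c_1/\ell^2$, where it is bounded by $C(\ell^2+|\omega|)$. This radius does not shrink as $\operatorname{Re}\omega\to0$. Hence **$\rho(E)$ and $\gamma(E)$ are real analytic at every $E\ne0$.**

Now let $|\omega|$ be small. In the plane of $\ln\omega$, take a half-disc of radius $c_1/(2\ell^2)$ whose diameter lies on $\alpha=\pi/2-\ell^{-3}$ and whose arc lies on the side of larger $\alpha$. Define $r$ there by (4.3).

On the diameter, (4.5) gives $|r|\le C|\omega|^{2c}\ell^{15}$. On the arc, (5.6) and Cauchy's estimate give $|r|\le C\ell^4$. Seen from points within $2\ell^{-3}$ of the center, the arc has harmonic measure $O(1/\ell)$. Since $|\omega|^{-O(1/\ell)}=O(1)$, the two-constants theorem and complex conjugation yield

$$
|r(\omega)|\le C|\omega|^{2c}\ell^{15}\qquad\text{for }|\alpha|\le\frac\pi2+\ell^{-3}. \tag{5.7}
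$$

## 6. Solution

We begin with real $\omega>0$ and $m_0=0$, where we need a lower bound on $\Omega$. Pair (3.2) with $\chi_0(s)$, divide by $s$, and differentiate at $s=0$. Using the symmetry $(\zeta,\xi)\to(1/\zeta,-\xi)$, we get

$$
1=\Omega\ln\frac1\omega+\mathbb E\big[\omega\zeta\,(\ln\omega\zeta+\beta\xi)\big]. \tag{6.1}
$$

Since $\omega\zeta\le Y$, Cauchy–Schwarz bounds the last term above by $C\Omega^{1/2}$. For small $\omega$ it follows that

$$
\Omega\ge\frac1{2\ell}. \tag{6.2}
$$

Next allow $|m_0|\le\nu_0$, and fix $0<\delta<2c$. By (2.4), $\Omega>|m_0|$, so we can define $\Theta>0$ by $\Omega=m_0\coth(m_0\Theta)$. At $m_0=0$ this means $\Theta=1/\Omega$. The flow equation becomes

$$
\omega\frac{d\Theta}{d\omega}=-1-r\,\frac{\sinh^2(m_0\Theta)}{m_0^2}. \tag{6.3}
$$

Take $\nu_0\le(2c-\delta)/12$. As long as $\Theta\le3\ell$, the last term is bounded by $C\omega^{2c-6\nu_0}\ell^2\le C\omega^\delta$. Choose $\omega_1$ so small that this is at most $1$ for $\omega\le\omega_1$, and that (6.2) holds at $\omega_1$.

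The value $\Omega(\omega_1)$ is continuous in $m_0$, by (2.6) and dominated convergence. After decreasing $\nu_0$ we therefore have $\Theta<3\ell$ at $\omega_1$. This inequality persists for all smaller $\omega$, because (6.3) gives $d\Theta/d\ell\le2$.

We can now integrate (6.3) down to $\omega=0$:

$$
\Theta=\ln(E_0/\omega)+O(\omega^\delta). \tag{6.4}
$$

This defines $E_0>0$, and $\ln E_0$ is bounded uniformly in $m_0$. Since $|\partial\Omega/\partial\Theta|\le\Theta^{-2}$, we have $\Omega-\Omega_*=O(\omega^\delta)$ with

$$
\Omega_*(\omega)=m_0\coth\Big(m_0\ln\frac{E_0}{\omega}\Big).
$$

For complex $\omega$, the difference $d=\Omega-\Omega_*$ obeys $\omega d'=(2\Omega_*+d)d+r$, and $\Omega_*$ is bounded for small $|\omega|$. Gronwall's inequality along arcs of constant $|\omega|$ extends the estimate to the region (5.7).

Cauchy's estimate on discs of radius $\ell^{-3}/2$ in $\ln\omega$ then bounds the derivatives. It costs only powers of $\ell$, which are absorbed by starting with a slightly larger $\delta$. Thus, for every $k\ge0$ and $\delta<\min\{2,2/\beta\}$, and uniformly for small $|m_0|$,

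$$
(\omega\partial_\omega)^k(\Omega-\Omega_*)=O(|\omega|^\delta),\qquad \operatorname{Re}\omega\ge0,\quad\omega\to0. \tag{6.5}
$$

**Optimality of the exponent.** Let $m_0=0$, $\omega>0$ and $\beta>1$, and put $s_1=1/\beta$. Move the contours in (4.4) past the poles at $\mp s_1$, out to $\mp c'$ with $s_1<c'<\min\{1,\sqrt2s_1\}$. By symmetry the two poles contribute equally, and (3.3) gives

$$
r=\frac{\pi s_1}{\sin\pi s_1}Q^2+O(\omega^{2c'}),\qquad 
Q=\omega^{s_1}\,\mathbb E\big[(\omega\zeta)^{1-s_1}(\xi+2)e^{-\xi-1}\big].
$$

By (2.3), $\zeta$ increases with the mass. Given $\xi$, the mass is $m(x)=\xi e^{-|x|/\lambda}/\beta$ plus an independent field. Hence $\mathbb E[(\omega\zeta)^{1-s_1}|\xi]$ increases with $\xi$.

Under the weight $e^{-\xi}$, the increasing function $\xi+1$ has zero mean, so its contribution to $Q$ is nonnegative. Using Cauchy–Schwarz and $\omega\zeta\le Y$,

$$
Q\ge\omega^{s_1}\,\mathbb E\big[(\omega\zeta)^{1-s_1}e^{-\xi-1}\big]\ge c_1\omega^{s_1}\Omega^2.
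$$

Thus $r\ge c_1\omega^{2/\beta}\ell^{-4}$ for small $\omega$. Integrating (6.3) gives

$$
\Omega-\Omega_*\ge c_1\,\omega^{2/\beta}\ell^{-4}. \tag{6.6}
$$

For $\beta>1$, therefore, (6.5) fails for every $\delta>2/\beta$.

## 7. The density of states

We restore $g$ and set $\omega=-iE$. Then $\ln(E_0/\omega)=L+i\pi/2$, with $L=\ln(E_0/E)$. Equations (2.5) and (6.5) give the main result.

*Let $g,\lambda>0$ be arbitrary, and let*

$$
0<\delta<\min\Big\{2,\sqrt{\frac{2}{g\lambda}}\Big\}.
$$

*There are $\nu_0>0$ and a scale $E_0=E_0(g,\lambda,m_0)$ such that, as $E\downarrow0$ and uniformly for $\nu=m_0/g\in[-\nu_0,\nu_0]$,*

$$
N(E)=\frac{m_0}{\pi}\,\frac{\sin\pi\nu}{\cosh2\nu L-\cos\pi\nu}+O(E^\delta),
$$

$$
\gamma(E)=m_0\,\frac{\sinh2\nu L}{\cosh2\nu L-\cos\pi\nu}+O(E^\delta). \tag{7.1}
$$

*The operator $E\,d/dE$ may be applied any number of times without changing the order of the errors. In particular, at $m_0=0$,*

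$$
\boxed{\;\rho(E)=\frac{gL}{E\,(L^2+\pi^2/4)^2}+O(E^{\delta-1}),\qquad \gamma(E)=\frac{gL}{L^2+\pi^2/4}+O(E^\delta).\;} \tag{7.2}
$$

For $g\lambda>1/2$ the exponent $\sqrt{2/(g\lambda)}$ is optimal for $\rho$ as well. Suppose that (7.2) held for some larger $\delta<2$. The dispersion integral of the error in $N$ would be $O(\omega^\delta)$. After subtracting it, $\Omega-\Omega_*$ would be real on both axes, hence analytic and even near $0$ by Schwarz reflection, hence $O(\omega^2)$. This contradicts (6.6).

At $m_0=0$ the Appendix gives, for small $g\lambda$,

$$
\ln\frac{E_0}{2g}=-\gamma_0+g\lambda-\frac23(g\lambda)^2+\frac53(g\lambda)^3+\tilde O\big((g\lambda)^4\big). \tag{7.3}
$$

Here $\gamma_0$ is Euler's constant, and $\tilde O$ denotes a bound up to a fixed power of $|\ln g\lambda|$.

For all $\lambda$, **the scale $E_0$ is nondecreasing in $\lambda$** at fixed $g$ and $m_0=0$. Indeed, the spectral density $g/(1+k^2\lambda^2)$ decreases with $\lambda$. For $\lambda<\lambda'$, the mass with length $\lambda$ is therefore distributed as the mass with length $\lambda'$ plus an independent centered Gaussian field.

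For $\omega>0$ and $u(0)=v(0)=1$, the series for $u(x)$ in powers of $\omega$ is a positive superposition of exponentials of linear functionals of $m$. So $\ln u(x)$ is convex in $m$. By Jensen's inequality, $\Omega=\lim_{x\to\infty}\mathbb E\ln u(x)/x$ is nonincreasing in $\lambda$. The claim follows from (6.4).

## 8. Discussion

To all orders in $1/\ln E$, the correlated model is the white-noise model with a rescaled energy. For fixed small $m_0\ne0$, Eq. (7.1) crosses over to $N\propto E^{2|m_0|/g}$, with an exponent independent of $\lambda$. The excited oscillator levels leave a correction with exponent $\sqrt{2/(g\lambda)}$, which no expansion in $g\lambda$ can detect.

We can compare directly with Ref. [6]. Its rescaled equations correspond to $g=1$, and its averaged Green's function is $\frac i2(1+d\Omega/d\omega)$. Absorbing the white-noise scale $2e^{-\gamma_0}$ into the logarithm, our result gives

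$$
\frac\omega2\frac{d\Omega}{d\omega}=\frac1{2\ln^2\omega}+\frac{\lambda}{\ln^3\omega}+\lambda^2\Big(-\frac{2}{3\ln^3\omega}+\frac{3}{2\ln^4\omega}\Big)+\cdots.
$$

The terms of order $1$ and $\lambda$ agree with Ref. [6]. That paper also finds $(\frac{13}{30}\lambda^2-\frac1{210}\lambda^3)/\ln^2\omega$. No such terms can occur, because by (7.2) the amplitude of the singularity is independent of $\lambda$. The second-order terms listed in the appendix of Ref. [6] do not include the product of the unperturbed wave function with its second-order correction.

The enhancement of band-center states reported there came from this amplitude term. In fact $\rho\simeq g/(EL^3)$, and $L$ grows with $E_0$. At fixed $g$, correlations therefore reduce the density of states at asymptotically small energy, and they increase the localization length $1/\gamma\simeq L/g$.

Some questions remain open. We have no closed form for $E_0$ at general $g\lambda$, and our constants are not uniform as $g\lambda\to\infty$. The results are proved for the continuum model (2.1), not for the lattice chain.

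## Appendix: Higher-order terms

Let $g=1$, $m_0=0$ and $b=\beta^2=2\lambda\to0$. We first check that the estimates are uniform in this limit.

Take $c=1/2$. On the contours, (3.4) bounds $R$ uniformly for $|\operatorname{Im}s|\ge2$. For $|\operatorname{Im}s|\le2$, the operator $(a^\dagger-\beta s)(a-\beta s)$ is a small perturbation of $A$ with exact eigenvalue $0$. Hence $R=\chi_0(\chi_0,\cdot)/(2s^2)+O(\lambda)$ there.

Thus (4.5) and (6.2) are uniform, and (6.3) gives $1/\Omega=\ln(E_0/\omega)+O(\omega\ell^2)$ uniformly. We choose $\omega=b^5$.

Put $Z=\omega\zeta/2$ and

$$
f_j(s)=\frac{2e^{-bs/2}}{\Omega}\,\mathbb E[Z^s\chi_j(s)],\qquad 
p_j(s)=\frac{2e^{-bs/2}}{\Omega}\,\mathbb E[Z^{s+1}\chi_j(s)].
$$

Then $p_0(0)=1$, and (6.1) becomes

$$
\ln E_0=\ln2+\frac b2+p_0'(0)+\tilde O(b^5). \tag{A.1}
$$

We restrict to $|\operatorname{Im}s|\le\ln^2b$ and bounded $\operatorname{Re}s$. In this region $\|\chi_j(s)\|\le C^{j+1}$, so $|f_j|\le C^{j+1}\ell$ for $\operatorname{Re}s\ge0$.

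Pair (3.2) with $\chi_j$. By (2.6) the $G_-$ term is $\tilde O(\omega)$ for $\operatorname{Re}s\ge1/2$, and there

$$
\Big(s^2-\frac jb\Big)f_j(s)=s\,p_j(s)+\tilde O(b^5). \tag{A.2}
$$

Expanding $\chi_j(s)$ in the vectors $\chi_k(s+1)$ gives

$$
p_j(s)=\sum_kd_{jk}f_k(s+1),\qquad d_{jk}=\langle j|e^{\beta a^\dagger}e^{-\beta a}|k\rangle. \tag{A.3}
$$

The sum converges geometrically, since $|d_{jk}|\le C_j(C\beta)^{|j-k|}$. The coefficients needed are

$$d_{00}=1,\qquad d_{10}=-d_{01}=\beta,\qquad d_{11}=1-b,\qquad d_{20}=d_{02}=b/\sqrt2.$$

Three iterations of (A.2) and (A.3) give $f_1=\tilde O(\beta^3)$, $f_2=\tilde O(\beta^4)$ and $f_j=\tilde O(\beta^5)$ for $j\ge3$. In particular, $f_0(s+1)=sf_0(s)+\tilde O(b^2)$. Substituting again,

$$
p_1(s)=\beta\,[1-b(s+1)^2]\,sf_0(s)+\tilde O(\beta^5),
$$

$$
f_1(s)=-b\beta s^2[1-b(2s+1)]f_0(s)+\tilde O(\beta^7),\qquad 
f_2(s)=-\frac{b^2s^2}{2\sqrt2}f_0(s)+\tilde O(b^3).
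$$

Insert these into (A.3) for $p_0(s-1)$, and use (A.2) with $j=0$. On $\operatorname{Re}s=1/2$ we find

$$
p_0(s-1)=\frac{p_0(s)}{s}\Big[1+b^2s^2-b^3\Big(2s^3+\frac54s^2\Big)\Big]+\tilde O(b^4). \tag{A.4}
$$

Let $U$ be the polynomial with $U(0)=0$ and

$$U(s)-U(s-1)=-b^2s^2+b^3\Big(2s^3+\frac54s^2\Big).$$

The formulas for sums of squares and cubes give $U'(0)=-b^2/6+5b^3/24$. By (A.4), the function $P(s)=p_0(s)[1-U(s)]/\Gamma(1+s)$ satisfies

$$
P(s)-P(s-1)=\tilde O(b^4)\,e^{\pi|\operatorname{Im}s|/2}\qquad\text{on }\operatorname{Re}s=\tfrac12.
$$

Integrate $\pi^2P(s)/\sin^2\pi s$ around the rectangle $|\operatorname{Re}s|\le1/2$, $|\operatorname{Im}s|\le\ln^2b$. The residue is $P'(0)$. The vertical sides combine into the difference above, and the horizontal sides are smaller than any power of $b$. Hence $P'(0)=\tilde O(b^4)$, that is,

$$
p_0'(0)=-\gamma_0-\frac{b^2}{6}+\frac{5b^3}{24}+\tilde O(b^4).
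$$

Together with (A.1) and $b=2g\lambda$, this proves (7.3).
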